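\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fit}{\mathbf{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Yang's orbit theorem]{A short computer-free proof of Yang's orbit theorem\\ for solvable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang proved that a nontrivial finite solvable group $G$, acting faithfully and completely reducibly on a finite module, has an orbit whose length $M$ satisfies $24^{1/3}|G|\le M^\alpha$, where $\alpha=\log_3(6\cdot 24^{1/3})\approx 2.595$. We give a short proof with the same constants. It uses only textbook algebra, with no classification of regular orbits and no machine computation. The idea is to apply the inductive hypothesis to the action of $G$ on one of its own chief factors.
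\end{abstract}

\maketitle

\section{Introduction}

All groups and modules are finite. We write $Gv$ for an orbit and $G_v$ for a stabilizer. Put
\[
\lambda=24^{1/3}=2.884\ldots,\qquad \alpha=\log_3(6\lambda)=2.595\ldots .
\]
We prove the following two results of Yang \cite[Theorems 3.4 and 4.1]{Yang}.

\begin{thm}\label{A}
Let $G\ne1$ be solvable, and let $V$ be a faithful completely reducible $G$-module, possibly of mixed characteristic. Then $\lambda|G|\le|Gv|^\alpha$ for some $v\in V$.
\end{thm}

\begin{cor}\label{B}
Let $G$ be solvable, with Fitting subgroup $\Fit(G)$ and largest irreducible character degree $b(G)$. Then $|G:\Fit(G)|\le b(G)^\alpha$.
\end{cor}

The bound in Theorem~\ref{A} is attained by $\GL_2(2)$ on $\FF_2^2$.

\subsection*{Previous work}
Gluck \cite{Gluck} proved Corollary~\ref{B} with exponent $13/2$ and conjectured it with exponent $2$. Moret\'o and Wolf \cite{MoW} obtained exponent $3$, using Seress's theorem on base sizes \cite{Seress}.

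Yang's proof is the only proof of Theorem~\ref{A} known to us. For primitive modules it uses Dolfi's classification concerning regular orbits on $V\oplus V$ \cite{Dolfi}, the regular orbit theorems of \cite{Y1,Y2}, and a check of small semilinear groups. For imprimitive modules it uses the order bounds of Dixon and P\'alfy--Wolf, Gluck's theorem on regular orbits on power sets, and a GAP computation with primitive permutation groups of degree up to $125$.

A recent preprint of Zhang \cite{Zhang} proves Gluck's conjecture, which is stronger than Corollary~\ref{B}. That proof relies on the Holt--Yang classification \cite{HY} and on further finite computations. Its orbit theorem is a different statement from Theorem~\ref{A}: it compares $|Gv|$ with the orders of the nilpotent subgroups of $G_v$.

\subsection*{What is new}
Our contribution is a proof of Theorem~\ref{A}, at full strength, that uses none of the results just listed and no computer. We do not improve the exponent.

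Apart from one easy case, an irreducible $G$ has a natural quotient $P$ with an abelian minimal normal subgroup $T$ on which $H=P/T$ acts faithfully. By induction, Theorem~\ref{A} supplies an element $y\in T$ with a large $H$-orbit. We then build a vector of $V$ that almost determines $y$.
\begin{itemize}
\item If $V$ is imprimitive, then $T$ indexes the summands. We use a vector that vanishes in exactly two positions, $t$ and $t+y$.
\item If $V$ is primitive, then $T=E/Z(E)$ for an extraspecial normal subgroup $E$. We use an eigenvector of a lift of $y$, or a pure tensor if there is no eigenvector.
\end{itemize}
The reduction to inequality \eqref{subset} below follows Yang. The construction of $E$ is classical (compare \cite[\S1]{MW}). We prove both.

Besides elementary group theory, we use the theorems of Clifford, Wedderburn and Witt and the following textbook facts (see \cite{Asch,MW,Taylor}).
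\begin{itemize}
\item A solvable primitive permutation group is an affine group $T\rtimes H$, with $H$ faithful and irreducible on the elementary abelian group $T$.
\item An extraspecial $2$-group is a central product of copies of $Q_8$ and at most one $D_8$.
\item $|\mathrm O_4^+(2)|=72$, $\mathrm O_4^-(2)\cong S_5$, and $\SL_2(r)$ is not solvable for primes $r\ge5$.
\end{itemize}

\section{Setting up the induction}

We have $\alpha>5/2$ and $2^\alpha=6.04\ldots>6$. For integers $a$,
\begin{align}
\lambda\, a(a-1)&\le a^\alpha &&(a\ge2),\label{n1}\\
a(a-1)^\alpha&\le\lambda^a &&(a\ge4).\label{n2}
\end{align}
Indeed, \eqref{n1} holds at $a=2$ and is an equality at $a=3$, and $(a-1)a^{1-\alpha}$ decreases for $a\ge3$. Inequality \eqref{n2} is an equality at $a=4$, and each step from $a$ to $a+1$ multiplies its left side by at most $\frac54(\frac43)^\alpha=2.63\ldots<\lambda$.

If $G$ acts on a set containing $v$ and $N\trianglelefteq G$, then
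\begin{equation}\label{orb}
|Gv|=|G:NG_v|\,|Nv|.
\end{equation}

\begin{lemma}\label{sum}
Let $N$ act faithfully and completely reducibly on a direct sum $V_1\oplus\dots\oplus V_n$ of $N$-modules. Let $N_i$ be the group induced on $V_i$ by $C_N(V_1+\dots+V_{i-1})$. Then each $N_i$ is completely reducible and $|N|=\prod|N_i|$. Moreover, $|Nv|\ge\prod|N_iv_i|$ whenever $v=\sum v_i$ with $v_i\in V_i$.
\end{lemma}

\begin{proof}
The groups $C_i=C_N(V_1+\dots+V_i)$ form a normal series of $N$ with factors $N_i$. With Clifford's theorem, this gives the first two claims. Both $C_i$ and $N_v$ fix $v_i$, so \eqref{orb} gives $|C_{i-1}v|\ge|N_iv_i|\,|C_iv|$. The last claim follows.
\end{proof}

We prove Theorem~\ref{A} by induction on $|G|$. Write $V=V_1\oplus V_2$, where $V_1$ is irreducible and $G$ acts nontrivially on it. Suppose $G$ is not faithful on $V_1$. Then in Lemma~\ref{sum}, with $N=G$, both $N_1$ and $N_2$ are nontrivial and smaller than $G$, and induction gives $v$ with $|Gv|^\alpha\ge\lambda^2|G|$. If $G$ is faithful on $V_1$, we replace $V$ by $V_1$.

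So we may assume that $V$ is an irreducible $\FF_pG$-module for some prime $p$.

\section{The imprimitive case}

Suppose that $G$ permutes the nonzero summands of a decomposition $V=V_1\oplus\dots\oplus V_n$ with $n\ge2$, and choose $n$ minimal. Let $N$ be the kernel of the action on the index set $\Omega$. Then $P=G/N$ is primitive on $\Omega$.

With $N_i$ as in Lemma~\ref{sum}, put $\Lambda=\{i:N_i\ne1\}$ and $k=|\Lambda|$. For $i\in\Lambda$, induction gives a nonzero $v_i\in V_i$ with $|N_iv_i|^\alpha\ge\lambda|N_i|$. Given $\Delta\subseteq\Omega\setminus\Lambda$, choose the other components of $v=\sum v_i$ so that $v_i=0$ exactly when $i\in\Delta$. Then $NG_v$ stabilizes $\Delta$, so \eqref{orb} and Lemma~\ref{sum} give $|Gv|^\alpha\ge|P\Delta|^\alpha\lambda^k|N|$. It therefore suffices to find $\Delta\subseteq\Omega\setminus\Lambda$ whose orbit $P\Delta$ on subsets satisfies
\begin{equation}\label{subset}
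\lambda|P|\le\lambda^k|P\Delta|^\alpha .
\end{equation}

Write $P=T\rtimes H$, and identify $\Omega$ with the additive group $T$. If $n\le3$ or $H=1$, then $|P|\le\lambda^{n-1}$ and $|P|\le n(n-1)$. So $\Delta=\varnothing$ works if $k=n$, and by \eqref{n1} a singleton works if $k<n$.

Now let $n\ge4$ and $H\ne1$. Induction, applied to $H$ acting on $T$, gives a nonzero $y\in T$ such that
\[
\lambda|P|\le n\,m^\alpha,\qquad\text{where } m=|Hy|\le n-1 .
\]
In each of the following cases this implies \eqref{subset}.
\begin{itemize}
\item If $k=n$, take $\Delta=\varnothing$ and use \eqref{n2}.
\item If $n/2\le k<n$, take a singleton. Then $|P\Delta|=n>m$ and $\lambda^k\ge2k\ge n$.
\item If $k<n/2$, choose $t\notin\Lambda\cup(\Lambda-y)$ and take $\Delta=\{t,t+y\}$. The ordered pair $(t,t+y)$ has $nm$ images under $P$. Hence $|P\Delta|^\alpha\ge(n/2)^\alpha m^\alpha\ge n\,m^\alpha$, since $n\ge4$.
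\end{itemize}

\section{The primitive case}

Now suppose that $V$ has no such decomposition. By Clifford's theorem, each normal subgroup of $G$ acts homogeneously, so it spans a simple subring of $\End_{\FF_p}(V)$. In particular, an abelian normal subgroup spans a field. It is therefore cyclic and acts freely on $V\setminus\{0\}$.

Let $A$ be a maximal abelian normal subgroup of $G$, of order $a\ge2$. If $C_G(A)=A$, then $|G|\le a\,|\Aut(A)|\le a(a-1)$, while $|Gv|\ge a$ for all $v\ne0$. In this case \eqref{n1} finishes the proof. So assume $C_G(A)>A$.

\subsection{An extraspecial normal subgroup}
Choose $E\trianglelefteq G$ minimal subject to $E\le C_G(A)$ and $E\not\le A$. Put
\[
Z=Z(E),\qquad T=E/Z,\qquad H=G/C_G(T),\qquad D=C_G(E).
\]

\begin{lemma}\label{extra}
The group $E$ is an extraspecial $r$-group for some prime $r$, and has exponent $r$ if $r$ is odd. The group $H$ is nontrivial and irreducible on $T$, and $C_G(T)=ED$.
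\end{lemma}

\begin{proof}
By maximality of $A$, the group $E$ is nonabelian, so $T$ is not cyclic. By minimality of $E$,
\[
\text{every normal subgroup of $G$ properly contained in $E$ lies in $Z$.}\tag{$*$}
\]
So $T$ is a chief factor of $G$, and hence an elementary abelian $r$-group on which $H\ne1$ acts irreducibly. Thus $E$ is nilpotent, and $(*)$ shows that it is an $r$-group. Since $Z$ is cyclic and $[x,x']^r=[x^r,x']=1$ for $x,x'\in E$, we have $|E'|=r$.

Taking $r$th powers defines a homomorphism from $E$ to the cyclic group $Z$ if $r$ is odd, and to $Z/E'$ if $r=2$. Its kernel is not contained in $Z$, because $T$ is not cyclic. By $(*)$ the homomorphism is trivial. If $r$ is odd, it follows that $E$ has exponent $r$ and $Z=E'$.

If $r=2$, it follows that $E/E'$ is elementary abelian and $|Z/E'|\le2$. Let $g\in C_G(T)$ and $x\in E$, and write $x^g=xz$ with $z\in Z$. Since $g$ fixes $x^2\in E'$, we get $z^2=1$, so $z\in E'$. Thus $H$ acts on $E/E'$. As $H$ is faithful and irreducible on $T$, a minimal normal subgroup $L$ of $H$ has odd order and $[T,L]=T$. By $(*)$ we have $[E/E',L]=E/E'$. By coprime action, $L$ has no nontrivial fixed point on $E/E'$. Hence $Z=E'$ in this case too.

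Finally, an automorphism of $E$ that is trivial on $T$ is trivial on $E'=Z$. So it has the form $x\mapsto x\varphi(xZ)$ with $\varphi\in\Hom(T,Z)$. There are only $|T|$ such maps, so all are inner. Thus $C_G(T)=ED$.
\end{proof}

The group $P=G/D$ therefore has a normal subgroup $ED/D$, which we identify with $T$, and $P/T=H$. We write $T$ additively, and a tilde denotes a lift or preimage in $E$. The rule $\tilde s\tilde t=[s,t]\,\tilde t\tilde s$ defines a nondegenerate alternating form $T\times T\to Z$, so $|T|=r^{2n}$ for some $n\ge1$. If $r=2$, then $H$ preserves the nondegenerate quadratic form $t\mapsto\tilde t^{\,2}$.

\subsection{Passing to a projective space}
Let $R$ be the simple ring spanned by $E$. By Wedderburn's theorems, $R=\End_K(W)$ for a vector space $W$ over a finite field $K$. We have $Z\le K^\times$, and we may identify the $R$-module $V$ with $W^c$ for some $c\ge1$. A \emph{point} is a one-dimensional $K$-subspace $\omega$ of $W$. Put $V_\omega=\omega^c\subseteq V$.

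The $V_\omega$ are exactly the annihilators in $V$ of the maximal left ideals of $R$. Since $G$ normalizes $R$ and $D$ centralizes it, $P$ acts on points by the rule $gV_\omega=V_{g\omega}$. This extends the natural action of $T$. It preserves collinearity, because $\omega''\subseteq\omega+\omega'$ if and only if $V_{\omega''}\subseteq V_\omega+V_{\omega'}$.

Let $\omega$ be any point. The normal subgroup $D$ acts completely reducibly on $V_\omega$. It acts faithfully because $RV_\omega=V$. Since $1\ne Z\le D<G$, induction gives a nonzero $v\in V_\omega$ with $|Dv|^\alpha\ge\lambda|D|$. Distinct subspaces $V_\omega$ intersect trivially, so $DG_v$ fixes $\omega$. By \eqref{orb}, $|Gv|\ge|P\omega|\,|Dv|$. It therefore suffices to find a point with
\begin{equation}\label{goal}
|P\omega|^\alpha\ge|P|=|T|\,|H| .
\end{equation}

Write $H_\omega$ for the image of $P_\omega$ in $H$. It leaves the stabilizer $T_\omega$ invariant. By \eqref{orb}, for every $x\in T$,
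\begin{equation}\label{count}
|P\omega|=|T:T_\omega|\,|H:H_\omega|\ \ge\ \frac{|T|\,|Hx|}{|T_\omega|\,|H_\omega x|}.
\end{equation}
The next lemma lets us make $T_\omega$ small while keeping a chosen element in it.

\begin{lemma}\label{shrink}
Let $S=T_\omega$ for a point $\omega$. Then $S$ is totally isotropic, and every subgroup $X\le S$ with $|S:X|\ge3$ equals $T_{\omega'}$ for some point $\omega'$.
\end{lemma}

\begin{proof}
The group $\tilde S$ acts on $\omega$ by a linear character $\chi$ that is faithful on $Z$. So $\tilde S$ is abelian, which is the first claim. For $t\in T$, the group $\tilde S$ acts on $t\omega$ by the character $\tilde s\mapsto[s,t]\chi(\tilde s)$. Distinct cosets $t+S^\perp$ give distinct characters.

Put $k=|S:X|=|X^\perp:S^\perp|$. Choose $t_1,\dots,t_{k-1}\in X^\perp$ in distinct cosets of $S^\perp$, so that exactly one coset is omitted. Choose nonzero $w_i\in t_i\omega$, and let $\omega'$ be spanned by $w_1+\dots+w_{k-1}$. The characters afforded by the $w_i$ agree on $\tilde X$, so $X$ fixes $\omega'$.

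Conversely, let $x\in T$ fix $\omega'$. Comparing components in the eigenspaces of $\tilde S$, we see that $x$ permutes the $k-1$ points $t_i\omega$. As $r\nmid k-1$, it fixes one of them. Since $T$ is abelian, this gives $x\in S$. Now $\tilde x$ must have the same eigenvalue on every $w_i$. So the character $t\mapsto[x,t]$ of $X^\perp/S^\perp$ is constant on $k-1>k/2$ elements, and is therefore trivial. Hence $x\in X^{\perp\perp}=X$.
\end{proof}

\subsection{Small $T$}
\emph{Suppose $r=2$ and $n\le2$.} Then $H$ is a solvable subgroup of $\GL_2(2)$ or $\mathrm O_4^\pm(2)$, so $|H|\le9^n$. By Lemma~\ref{shrink} with $X=0$, some point has $|T_\omega|\le2$. If $|T_\omega|=2$, then $H_\omega\ne H$ by irreducibility. In either case \eqref{count} gives $|P\omega|\ge4^n$, so $|P\omega|^\alpha>36^n\ge|T|\,|H|$.

\smallskip
\emph{Suppose $r$ is odd and $n=1$}, so that $H\le\GL_2(r)$. If $r\nmid|H|$, then $|H|<r^3$. By Lemma~\ref{shrink} some point has $T_\omega=0$, and then $|P\omega|^\alpha>r^5>|P|$.

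If $r$ divides $|H|$, then $H$ contains a transvection. By irreducibility it contains another with a different axis. These generate $\SL_2(r)$, so $r=3$. An eigenvector of a noncentral element of $E$ spans a point with $|T_\omega|=3$, and $H$ is transitive on the four subgroups of order $3$ in $T$. Hence $|P\omega|\ge12$, and $12^\alpha>432=9\cdot48\ge|P|$.

\subsection{All other $T$}
We may now assume $n\ge2$ and $|T|\ge64$. Induction, applied to $H$ acting on $T$, gives a nonzero $y\in T$ such that $m=|Hy|$ satisfies $m^\alpha\ge\lambda|H|$. It suffices to find a point with
\begin{equation}\label{loss}
|P\omega|\ge\frac{|T|\,m}{\ell}\qquad\text{for some positive }\ell\le\tfrac32|T|^{3/5}.
\end{equation}
Indeed, $\alpha>5/2$ and $(2/3)^\alpha\lambda=2^\alpha/6>1$, so \eqref{loss} gives
\[
|P\omega|^\alpha\ge(2/3)^\alpha\,|T|^{2\alpha/5}\,\lambda|H|\ge|T|\,|H| .
\]

\emph{Case 1: $y$ fixes a point.} By Lemma~\ref{shrink} with $X=\langle y\rangle$, some point has $y\in T_\omega$ and $|T_\omega:\langle y\rangle|\le2$. Thus $|T_\omega|$ is $r$ or $4$. Since $H_\omega y\subseteq T_\omega\setminus\{0\}$, inequality \eqref{count} gives \eqref{loss} with
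\[
\ell=|T_\omega|\,(|T_\omega|-1)\le\max(r^2,12)\le\tfrac32|T|^{1/2}.
\]

\emph{Case 2: $y$ fixes no point.} Elements of order $r$ in $E$ have eigenvectors in $W$, since $Z\le K^\times$. So $r=2$ and $\tilde y^2=-1$, and $-1$ is not a square in $K$. Also $n\ge3$.

Write $E$ as a central product $E_1\circ\dots\circ E_n$, where $E_1$ is $Q_8$ or $D_8$ and the other factors are $Q_8$. Put $T_i=E_i/Z$. As $E_1$ contains an element of order $4$, Witt's theorem allows us to choose the decomposition with $y\in T_1$. Each $E_i$ spans a quaternion algebra over the finite field $K$, that is, a copy of $M_2(K)$. These algebras commute and generate $R$. Hence $W=W_1\otimes\dots\otimes W_n$, where $W_i$ is a two-dimensional $KE_i$-module.

Let $\omega$ be spanned by a pure tensor $w_1\otimes\dots\otimes w_n$. Then $T_\omega$ is the direct sum of the stabilizers in $T_i$ of the points $Kw_i$. If $E_i\cong Q_8$, this stabilizer is zero, because the noncentral elements of $E_i$ square to $-1$ and so have no eigenvalue in $K$.

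\smallskip
\emph{Case 2a: $E_1\cong D_8$.} Then $y=s+s'$, where $s,s'\in T_1$ lift to noncentral involutions. Since $m\le|Hs|\,|Hs'|$, we may assume $|Hs|\ge\sqrt m\ge m/2^n$. Take $w_1$ to be an eigenvector of $\tilde s$. Then $T_\omega=\langle s\rangle$, and \eqref{count} with $x=s$ gives \eqref{loss} with $\ell=2^{n+1}$. This is at most $\frac32\,2^{6n/5}$ because $n\ge3$.

\smallskip
\emph{Case 2b: $E_1\cong Q_8$.} Then $T_\omega=0$. Let $B$ be the set of nonzero $x\in T$ for which the projective line through $\omega$ and $x\omega$ contains a third point of the orbit $T\omega$. Since $P$ preserves collinearity, $B$ is $H_\omega$-invariant.

The four points of each orbit $T_i\omega$ are collinear, so $T_i\setminus\{0\}\subseteq B$. Conversely, suppose $x$ has at least two nonzero components, say in $T_1$ and $T_2$. Then $\omega$ and $x\omega$ are spanned by tensors $w_1\otimes u$ and $w_1'\otimes u'$, where $w_1,w_1'$ are independent and $u,u'$ are independent. A combination of these with both coefficients nonzero has rank two. But every point of $T\omega$ is spanned by a pure tensor, so $x\notin B$.

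Thus $|B|=3n$ and $y\in B$. Now \eqref{count} with $x=y$ gives \eqref{loss} with $\ell=3n\le\frac32\,2^n$.

\smallskip
This proves \eqref{goal} in every case and completes the proof of Theorem~\ref{A}. \qed

\section{Proof of Corollary~\ref{B}}

This is the standard deduction. Put $F=\Fit(G)$; we may assume $F<G$. By Gasch\"utz's theorem \cite[Theorem 1.12]{MW}, $F/\Phi(G)$ is a faithful completely reducible $G/F$-module. Hence so is its dual $\Irr(F/\Phi(G))$. Theorem~\ref{A} gives a linear character $\theta$ of $F$ with $\lambda|G:F|\le|G\theta|^\alpha$. By Clifford's theorem, every irreducible character of $G$ lying over $\theta$ has degree at least $|G\theta|$. Therefore $\lambda|G:F|\le b(G)^\alpha$. \qed

\end{document}
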